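\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\av}{av}

\title[Transportation-information inequalities and Brownian tails]{Transportation-information inequalities and Brownian tail bounds for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

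\begin{abstract}
Guillin, L\'eonard, Wu and Yao characterized the transportation-information inequality $\alpha(T_\Phi(\nu,\mu))\le I(\nu|\mu)$ by the bound $e^{-t\alpha(r)}$ for the deviations at time $t$ of the time averages of a reversible Markov process. We show that the same hypothesis controls the deviations at all times $s\ge t$ simultaneously, and with an additional factor of order $t^{-1/2}$. The exponent and the class of initial laws are unchanged, and no spectral gap is assumed.

In particular, $W_1I$ holds if and only if these maximal deviation probabilities are at most a universal constant times those of Brownian motion. Up to this constant the bound is optimal for every time and every deviation, and the constant cannot be taken equal to one. Without reversibility the bound remains uniform in time, but the factor $t^{-1/2}$ fails.
\end{abstract}

\maketitle

\section{Introduction}

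Let $(X_t)_{t\ge0}$ be a jointly measurable Markov process on a complete separable metric space $(\XX,d)$, with an ergodic invariant probability measure $\mu$. We work under the standing assumptions of \cite{GLWY}: the semigroup is strongly continuous on $L^2(\mu)$, with generator $\LL$, and the form $\langle-\LL g,g\rangle_\mu$ is closable. Its closure $(\EE,\mathbb D(\EE))$ defines the information
\[
I(\nu|\mu)=\EE(\sqrt f,\sqrt f)\quad\text{if }\nu=f\mu,\ \sqrt f\in\mathbb D(\EE),\qquad I(\nu|\mu)=+\infty\quad\text{otherwise},
\]
which is a convex function of the probability measure $\nu$. Let $\Phi$ be a set of pairs $(u,v)$ of bounded measurable functions with $u\le v$, such that
\[
T_\Phi(\nu,\nu')=\sup_{(u,v)\in\Phi}\,[\nu(u)-\nu'(v)]
\]
is nonnegative. Given a left continuous nondecreasing $\alpha:[0,\infty)\to[0,\infty]$ with $\alpha(0)=0$, the transportation-information inequality reads
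\begin{equation}\tag{$T_\Phi I$}
\alpha(T_\Phi(\nu,\mu))\le I(\nu|\mu)\quad\text{for all probability measures }\nu.
\end{equation}
The main example is $W_1I(c)$, that is $W_1^2(\nu,\mu)\le4c^2I(\nu|\mu)$. There $\Phi$ consists of the pairs $(u,u)$ with $u$ bounded and $1$-Lipschitz, and $\alpha(r)=r^2/4c^2$.

Write $L_t(u)=\frac1t\int_0^tu(X_s)\,ds$. The main theorem of \cite{GLWY} (Theorem 2.2 in the arXiv version) contains the following statement.

\begin{thm}[Guillin--L\'eonard--Wu--Yao]\label{GLWY}
If $T_\Phi I$ holds, then for all $(u,v)\in\Phi$, all $r,t>0$ and every initial law $\beta=h\mu$ with $h\in L^2(\mu)$,
\begin{equation}\label{old}
\pp_\beta\big(L_t(u)\ge\mu(v)+r\big)\le\|h\|_2\,e^{-t\alpha(r)}.
\end{equation}
Conversely, if $X$ is reversible and $\limsup_{t\to\infty}\frac1t\log\pp_\mu(L_t(u)\ge\mu(v)+r)\le-\alpha(r)$ for all $(u,v)\in\Phi$ and $r\ge0$, then $T_\Phi I$ holds.
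\end{thm}

\subsection*{Purpose of the paper}
By the converse part, the exponent in \eqref{old} cannot be improved. We improve the event and the prefactor. Our result, Theorem \ref{main}, concerns general $\Phi$ and $\alpha$. For a reversible process satisfying $W_1I(c)$ and a $1$-Lipschitz function $u$, it gives
\begin{equation}\label{brown}
\pp_\beta\Big(\sup_{s\ge t}L_s(u)\ge\mu(u)+r\Big)\le C\,\|h\|_2\,\erfc\Big(\frac{r\sqrt t}{2c}\Big),\qquad r,t>0,
\end{equation}
with a universal constant $C$. Here $\erfc(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-y^2}dy$ is comparable to $e^{-x^2}/(1+x)$ on $[0,\infty)$. For a standard Brownian motion $B$, time inversion and the reflection principle give
\begin{equation}\label{refl}
\erfc\Big(\frac{r\sqrt t}{2c}\Big)=\pp\Big(\sup_{s\ge t}\frac{\sqrt2\,c\,B_s}{s}\ge r\Big).
\end{equation}
So \eqref{brown} is a comparison with Brownian motion. It is natural to ask whether Brownian motion is exactly extremal, that is, whether $C=1$ works. We show that it does not: necessarily $C>1.17$. We also show that the general theorem is false without reversibility. We do not determine the best value of $C$.

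\subsection*{Organization}
Section 2 states the main theorem and its corollaries, and reduces the proof to finite chains. Section 3 obtains uniformity in time from an energy identity for first passage probabilities. Section 4 recovers the factor $t^{-1/2}$ by comparing an imaginary potential with a positive one. Section 5 gives the examples on optimality.

\subsection*{Related literature}
Inequality \eqref{old} rests on the deviation inequality of Wu \cite{Wu}. Related Hoeffding and Bernstein bounds are due to Lezaud \cite{Lez}, Le\'on and Perron \cite{LP}, and Gao, Guillin and Wu \cite{GGW}. For recent non-reversible versions see Huang and Li \cite{HL} and Zhu \cite{Zhu}. Lacker and Yeung \cite{LY} characterized $W_2I$ by a dimension-free form of \eqref{old}. All these bounds concern a fixed time and have a prefactor which does not decay with time.

For sums of bounded independent variables and for martingales, the missing factor in Hoeffding's inequality was recovered by Talagrand \cite{Tal} and Bentkus \cite{Ben}, among others. For Markov processes it appears in asymptotic results of Bahadur--Rao type, such as those of Kontoyiannis and Meyn \cite{KM}, which concern a fixed geometrically ergodic process as $t\to\infty$. Time-uniform bounds are usually derived from exponential supermartingales, see Howard, Ramdas, McAuliffe and Sekhon \cite{HRMS}. For a Markov process these supermartingales involve a principal eigenfunction, on which we have no pointwise bound here.

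Several of our tools are classical. The first passage equation of Section 3 belongs to the theory of fluid models \cite{Rog}. The first test function in Lemma \ref{dom} is the one used in Ouhabaz's domination criterion \cite{Ouh}. We also use the Post--Widder approximation and the Rota--Stein maximal inequality \cite{Ste}.

\subsection*{Conventions}
The letter $C$ denotes a universal constant which may change from line to line. Initial laws are always of the form $\beta=h\mu$ with $h\in L^2(\mu)$. A function is identified with the operator of multiplication by it.

\section{Maximal deviation inequalities and $T_\Phi I$}

\subsection{The main result}
For $r>0$ with $\alpha(r)<\infty$ put
\[
\alpha^\sharp(r)=\sup_{0\le s<r}\frac{\alpha(r)-\alpha(s)}{r-s}.
\]
This is the left derivative of $\alpha$ when $\alpha$ is convex. In general it is finite wherever $\alpha$ is differentiable.

\begin{thm}\label{main}
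For $(u,v)\in\Phi$ and $r>0$ such that $0<\alpha(r)<\infty$ and $\alpha^\sharp(r)<\infty$, set
\[
\rho=\alpha^\sharp(r)\,[\,r+\mu(v-u)\,].
\]
\begin{enumerate}
\item If $T_\Phi I$ holds, then for all such $u,v,r$, all $t>0$ and all $\beta$,
\begin{equation}\label{new1}
\pp_\beta\Big(\sup_{s\ge t}L_s(u)\ge\mu(v)+r\Big)\le\|h\|_2\,\sqrt{1+\frac\rho{\alpha(r)}}\;e^{-t\alpha(r)}.
\end{equation}
\item If moreover $X$ is reversible, then, with a universal constant $C$,
\begin{equation}\label{new2}
\pp_\beta\Big(\sup_{s\ge t}L_s(u)\ge\mu(v)+r\Big)\le C\,\|h\|_2\,\frac{\sqrt{t\rho}}{t\alpha(r)}\;e^{-t\alpha(r)}.
\end{equation}
\item If $X$ is reversible and $\alpha$ is finite, each of the families of inequalities \eqref{new1} and \eqref{new2} is equivalent to $T_\Phi I$.
\end{enumerate}
\end{thm}

For instance, if $u=v$ and $\alpha(r)$ is a multiple of $r^p$ with $p\ge1$, the prefactor in \eqref{new2} is $C\sqrt{p/(t\alpha(r))}$.

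\begin{cor}\label{corW}
Assume that $\mu$ has a finite first moment.
\begin{enumerate}
\item $W_1I(c)$ implies, for all $1$-Lipschitz $u$, all $r,t>0$ and all $\beta$,
\[
\pp_\beta\Big(\sup_{s\ge t}L_s(u)\ge\mu(u)+r\Big)\le\sqrt3\,\|h\|_2\,e^{-tr^2/4c^2}.
\]
\item If $X$ is reversible, $W_1I(c)$ is equivalent to the validity of \eqref{brown} for all such $u,r,t,\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\rho=2\alpha(r)$, and $\min(1,1/x)e^{-x^2}\le C\erfc(x)$. So Theorem \ref{main} gives the assertions for bounded $u$. For unbounded $u$, let $u_n=(-n)\vee u\wedge n$. Almost surely $L_s(u_n)\to L_s(u)$ for all $s$. Apply the bounds to $u_n$ and $r'<r$, use Fatou's lemma, and let $r'\uparrow r$.
\end{proof}

\begin{remark}
By \cite[Theorem 3.1]{GLWY}, a Poincar\'e inequality with constant $c_P$ implies $T_\Phi I$ with $\alpha(r)=r^2/c_P$ for the pairs $(u,u)$ of oscillation at most $1$. In the reversible case we obtain for such $u$ the maximal Hoeffding inequality
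\[
\pp_\beta\Big(\sup_{s\ge t}L_s(u)\ge\mu(u)+r\Big)\le C\|h\|_2\erfc\big(r\sqrt{t/c_P}\big).
\]
\end{remark}

The next consequence uses both improvements. It is a non-asymptotic form of the upper half of Kolmogorov's test, with the same integral as for Brownian motion.

\begin{cor}
Let $X$ be reversible and satisfy $W_1I(c)$, with $\mu$ of finite first moment. For $u$ $1$-Lipschitz, $t>0$ and $\psi:[t,\infty)\to[1,\infty)$ nondecreasing,
\[
\pp_\beta\Big(\exists s\ge t:\ L_s(u)\ge\mu(u)+c\,\psi(s)\sqrt{2/s}\Big)
\le C\|h\|_2\Big(\frac{e^{-\psi(t)^2/2}}{\psi(t)}+\int_t^\infty\psi(s)e^{-\psi(s)^2/2}\frac{ds}s\Big).
\]
\end{cor}

\begin{proof}
Let $t_0=t$, $\psi_k=\psi(t_k)$ and $t_{k+1}=t_k(1+\psi_k^{-2})$. Then $t_k\to\infty$. By \eqref{brown} at time $t_k$ with $r=c\psi_k\sqrt{2/t_{k+1}}$, the interval $[t_k,t_{k+1}]$ contributes at most $C\|h\|_2e^{-\psi_k^2/2}/\psi_k$. For $k\ge1$, the integral over $[t_{k-1},t_k]$ is at least $\psi_ke^{-\psi_k^2/2}\log(1+\psi_k^{-2})\ge e^{-\psi_k^2/2}/(2\psi_k)$.
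\end{proof}

\subsection{Reduction to finite chains}
For a bounded function $w$ and $a>0$, consider the condition
\begin{equation}\label{hyp}
\EE(g,g)\ge\mu\big((w+a)g^2\big),\qquad g\in\mathbb D(\EE).
\end{equation}
Taking $g=1$ shows that $-\mu(w)\ge a$. Write $S_t=\int_0^tw(X_s)\,ds$. The following result is proved in Sections 3 and 4.

\begin{prop}\label{finite}
Let $X$ be an irreducible chain on a finite set. Let $w$ vanish nowhere and satisfy \eqref{hyp}, and put $\rho=-\mu(w)$. For $t>0$, the function $H_0(x)=\pp_x(\sup_{s\ge t}S_s\ge0)$ satisfies
\begin{enumerate}
\item $\|H_0\|_2\le\sqrt{1+\rho/a}\;e^{-at}$;
\item $\|H_0\|_2\le Ca^{-1}\sqrt{\rho/t}\;e^{-at}$ if $X$ is reversible.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Linearization.} The set
\[
\{(x,y)\in\rr^2:\ x=\nu(u)-\mu(v)\text{ and }y\ge I(\nu|\mu)\text{ for some }\nu\}
\]
is convex, and by $T_\Phi I$ its points satisfy $y\ge\alpha(x^+)$. Hence it does not meet the open convex cone $\{y<\alpha(r),\ y<\alpha(r)+\alpha^\sharp(r)(x-r)\}$. Separating the two sets gives $\lambda\in[0,\alpha^\sharp(r)]$ such that
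\[
I(\nu|\mu)\ge\alpha(r)+\lambda[\nu(u)-\mu(v)-r]\quad\text{for all }\nu.
\]
The choice $\nu=\mu$ shows that $\lambda>0$. Since $\EE(|g|,|g|)\le\EE(g,g)$, condition \eqref{hyp} holds with $a=\alpha(r)$ and $w=\lambda(u-\mu(v)-r)$. Moreover $-\mu(w)\le\rho$, and the event to be estimated is $\{\sup_{s\ge t}S_s/s\ge0\}$.

\emph{Step 2. Approximation.} Let $J_n=n(n-\LL)^{-1}$. Let $E_k$ be the conditional expectations associated with an increasing sequence of finite partitions generating the Borel $\sigma$-field. On the range of $E_k$, the operator
\[
\LL_{n,k}\,g=nE_k(J_n-1)E_kg+k^{-1}(\mu(g)-E_kg)
\]
generates an irreducible chain on the atoms of positive measure. This chain preserves $\mu$, and it is reversible if $X$ is. For $g\in L^2(\mu)$, $g'=J_ng$ and $n>\|w+a\|_\infty$, we have
\[
\langle n(1-J_n)g,g\rangle_\mu=\EE(g',g')+n\|g-g'\|_2^2\ge\mu\Big(\frac{n(w+a)}{n+w+a}\,g^2\Big),
\]
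by \eqref{hyp} and pointwise minimization in $g'$.

Fix $\eta\in(0,a/2)$ such that none of the functions $w_k=E_kw+\eta$ vanishes on an atom. This excludes only countably many values. For large $n$ and all $k$, the pair $(\LL_{n,k},w_k)$ satisfies \eqref{hyp} with $a-2\eta$ in place of $a$. We apply Proposition \ref{finite} to it, together with the Cauchy--Schwarz inequality for the initial density $E_kh$.

Let $k\to\infty$ and then $n\to\infty$. For real $\xi$, the semigroups generated by $\LL_{n,k}+i\xi w_k$ converge strongly to the one generated by $\LL+i\xi(w+\eta)$, by the Trotter--Kato theorem. By the Feynman--Kac formula, the joint characteristic functions of the corresponding additive functionals converge to those of $(S_s+\eta s)_{s\ge0}$ under $\pp_\beta$. Thus the bounds pass to the open events $\{\max_j(S_{s_j}+\eta s_j)>0\}$, for any finite set of times $s_j\ge t$. By continuity of $S$ they pass to $\{\exists s\ge t:S_s+\eta s>0\}$, which contains our event. Letting $\eta\to0$ proves (1) and (2).

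\emph{Step 3. The converse.} Either family implies the asymptotic condition of Theorem \ref{GLWY} at each $r$ where $\alpha$ is differentiable, hence for almost every $r$. The probabilities decrease in $r$ and $\alpha$ is left continuous, so the condition holds for all $r$. Theorem \ref{GLWY} then gives $T_\Phi I$.
\end{proof}

\section{An energy identity gives uniformity in time}

In this section $X$, $w$, $a$, $\rho$ are as in Proposition \ref{finite}. Put $A=-\LL-w$ and $\|g\|_A^2=\operatorname{Re}\langle Ag,g\rangle_\mu$. Then $\|g\|_A^2\ge a\|g\|_2^2$ and $\|1\|_A^2=\rho$. For $y,\xi\in\rr$ define
\[
G_y(x)=\pp_x\Big(\sup_{s\ge0}S_s\ge-y\Big),\qquad F_y=e^{-y}G_y,\qquad\widehat F_\xi=\int_\rr e^{-i\xi y}F_y\,dy.
\]

\begin{lem}\label{passage}
The function $y\mapsto F_y$ is bounded and integrable, and
\begin{equation}\label{energy}
\int_{-\infty}^0\|F_y\|_A^2\,dy\le\rho/2.
\end{equation}
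There is a function $\kappa\ge0$ such that $\widehat F_\xi=(A-i\xi w)^{-1}\kappa$ for all real $\xi$. It can be written
\begin{equation}\label{kappa}
\kappa=Ap-wq,\qquad\text{with }|p|,|q|\le2\ \text{ and }\ \|p\|_A,\|q\|_A\le2\sqrt\rho .
\end{equation}
\end{lem}

\begin{proof}
The Perron eigenvalue of $\LL+zw$ is at most $-a$ for $z=1$, so it is negative for some $z>1$. If $\psi>0$ is the corresponding eigenvector, $\psi(X_s)e^{zS_s}$ is a supermartingale. Hence $G_y=O(e^{zy})$ as $y\to-\infty$. Since $G_y=1$ for $y\ge0$, the function $F$ decays exponentially at both ends.

As $w$ does not vanish, conditioning on the first jump shows that $G$ is $C^1$ on $y<0$ and satisfies $\LL G_y+w\,\partial_yG_y=0$ there. It also shows that $G_{0-}(x)=1$ whenever $w(x)>0$. Therefore $\kappa:=w(G_{0-}-1)\ge0$. We have $AF_y=w\,\partial_yF_y$ for $y\ne0$. Taking the jump at $0$ into account,
\[
AF-w\,\partial_yF=\kappa\,\delta_0
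\]
in the sense of distributions. This gives the formula for $\widehat F_\xi$.

By invariance of $\mu$, the quantity $\mu(wG_y)$ is constant on $y<0$. It tends to $0$ at $-\infty$, so $\mu(wG_{0-})=0$. Consequently $\mu(\kappa)=\rho$, and
\[
2\int_{-\infty}^0\|F_y\|_A^2\,dy=\int_{-\infty}^0\partial_y\,\mu(wF_y^2)\,dy=\mu(wG_{0-}^2)=\mu(\kappa G_{0-})\le\rho .
\]

Finally, choose $y_0\in[-1,0)$ with $\|F_{y_0}\|_A^2\le\rho/2$. Integrating $AF_y=w\,\partial_yF_y$ over $(y_0,0)$ gives $\kappa=Ap-wq$ with $p=\int_{y_0}^0F_y\,dy$ and $q=1-F_{y_0}$. The bounds in \eqref{kappa} follow from $0\le F_y\le e^{-y}$ and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}(1)]
Let $H_y(x)=\pp_x(\sup_{s\ge t}S_s\ge-y)$, which is nondecreasing in $y$. By the Markov property, $e^{-y}H_y(x)=\ee_x[e^{S_t}F_{y+S_t}(X_t)]$. Hence
\begin{equation}\label{fourier}
\int_\rr e^{-i\xi y}e^{-y}H_y\,dy=e^{-t(A-i\xi w)}\widehat F_\xi=\int_t^\infty e^{-s(A-i\xi w)}\kappa\,ds .
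\end{equation}
The operator $e^{-t(A-i\xi w)}$ has norm at most $e^{-at}$. By Plancherel's theorem and \eqref{energy},
\[
\frac12\|H_0\|_2^2\le\int_0^\infty e^{-2y}\|H_y\|_2^2\,dy\le e^{-2at}\int_\rr\|F_y\|_2^2\,dy\le e^{-2at}\Big(\frac12+\frac\rho{2a}\Big).\qedhere
\]
\end{proof}

\section{Reversibility gives the factor $t^{-1/2}$}

We first prove an anti-concentration estimate for an arbitrary reversible chain. It is then applied to the ground state transform of $X$.

\subsection{A positive potential attached to $w$}
Let $-D$ be the generator of a chain on a finite set, reversible with respect to a positive measure $m$, and let $w$ be a real function. In this section $\|\cdot\|$ is the norm of the complex space $L^2(m)$. For a nonnegative operator $M$ we write $\|f\|_M^2=\langle Mf,f\rangle_m$.

Orient each edge $e=(x,y)$ arbitrarily, and put $\nabla f=f(x)-f(y)$ and $[f]=\frac12(f(x)+f(y))$. With the conductances $\omega_e\ge0$,
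\[
\DD(f,g):=\langle Df,g\rangle_m=\sum_e\omega_e\nabla f\,\overline{\nabla g},\qquad\nabla(fg)=[f]\nabla g+[g]\nabla f.
\]

Let $\zeta$ minimize $\frac12\DD(\zeta,\zeta)-m(w\zeta)$ among real functions with $|\zeta|\le1$. The optimality conditions say that $w_0:=w-D\zeta$ satisfies $\zeta w_0=|w_0|$. Define
\[
V=w\zeta-\tfrac12D(\zeta^2)=|w_0|+\zeta D\zeta-\tfrac12D(\zeta^2).
\]
For every $f$,
\begin{equation}\label{V}
m(Vf)=m(|w_0|f)+\sum_e\omega_e[f](\nabla\zeta)^2.
\end{equation}
In particular $V\ge0$. Since $|[f]|^2\le[|f|^2]$, we also get $\sum_e\omega_e|\nabla\zeta|\,|[f]|\,|\nabla g|\le\|f\|_V\|g\|_D$. With the product rule and $|\nabla(\zeta^2)|\le2|\nabla\zeta|$, this yields
\begin{align}
|m(wfg)|&\le\|f\|_V\|g\|_D+\|f\|_D\|g\|_V+\|f\|_V\|g\|_V,\label{Va}\\
|m((V-w\zeta)fg)|&\le\|f\|_V\|g\|_D+\|f\|_D\|g\|_V,\label{Vb}\\
|\DD(f,\zeta f)|&\le\|f\|_D^2+\|f\|_D\|f\|_V.\label{Vc}
\end{align}

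\begin{prop}\label{local}
Let $\kappa\ge0$ satisfy $m(\kappa g)\le K\|g\|_{D+V}$ for all $g\ge0$. Then
\[
\Psi(t):=\int_\rr e^{-t(D-i\xi w)}\kappa\,\frac{d\xi}{1+\xi^2}\qquad\text{satisfies}\qquad\|\Psi(t)\|\le\frac{CK}{\sqrt t},\quad t>0.
\]
\end{prop}

Let us first see that this completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{finite}(2)]
The claimed bound decreases in $a$, so we may assume that $a$ is the lowest eigenvalue of $A$. Let $\phi>0$ be the eigenvector, $m=\phi^2\mu$ and $D=\phi^{-1}(A-a)\phi$. Then $-D$ generates an $m$-reversible chain, and $g\mapsto\tilde g=g/\phi$ is unitary from $L^2(\mu)$ onto $L^2(m)$, with $\|\tilde g\|_D\le\|g\|_A$. The function $f=1/\phi$ satisfies
\[
wf=-(D+a)f,\qquad\|f\|=1,\qquad\|f\|_D^2=\rho-a.
\]
By \eqref{Vb} and \eqref{Vc},
\[
\|f\|_V^2\le|\langle(D+a)f,\zeta f\rangle_m|+2\sqrt\rho\,\|f\|_V\le\rho+3\sqrt\rho\,\|f\|_V,
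\]
so $\|f\|_V\le4\sqrt\rho$.

Take $\kappa,p,q$ from Lemma \ref{passage}. Since $|\tilde p|,|\tilde q|\le2f$, the three functions $f,\tilde p,\tilde q$ have $\|\cdot\|_{D+V}\le C\sqrt\rho$. Moreover $a\tilde p\le2af=-2(D+w)f$, whence
\[
0\le\tilde\kappa=(D+a)\tilde p-w\tilde q\le D(\tilde p-2f)-w(\tilde q+2f).
\]
By \eqref{Va}, Proposition \ref{local} applies to $\tilde\kappa$ with $K=C\sqrt\rho$.

Now integrate \eqref{fourier} against $d\xi/(\pi(1+\xi^2))$. This gives
\[
\frac12H_0\le\int_\rr e^{-|y|}e^{-y}H_y\,dy=\frac\phi\pi\int_t^\infty e^{-as}\Psi(s)\,ds.
\]
Therefore $\|H_0\|_2\le Ca^{-1}\sqrt{\rho/t}\,e^{-at}$.
\end{proof}

\subsection{Two resolvent estimates}
Let $\sigma\ne0$ with $|\arg\sigma|\le2\pi/3$, and let $\xi\ne0$ lie on the line $\sqrt\sigma\,\rr$. Set $\ell=\min(1,|\xi|)$ and
\[
\|f\|_*^2=|\sigma|\,\|f\|^2+\|f\|_D^2+\ell^2\|f\|_V^2.
\]

\begin{lem}\label{coer}
If $(\sigma+D-i\xi w)f=g$, then $\|f\|_*^2\le C\,m(|g||f|)$. In particular $R=R(\sigma,\xi)=(\sigma+D-i\xi w)^{-1}$ exists and has norm at most $C/|\sigma|$.
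\end{lem}

\begin{proof}
Put $J=m(|g||f|)$, $E^2=|\sigma|\|f\|^2+\|f\|_D^2$ and $Y=\|f\|_V$. Pair the equation with $f$, divide by $\sqrt\sigma$ and take real parts. Since $|\arg\sqrt\sigma|\le\pi/3$, we get $E^2\le2J$.

Pairing with $\zeta f$ and using \eqref{Vc} gives $|\xi|\,|m(w\zeta|f|^2)|\le J+E^2+EY$. By \eqref{Vb}, $Y^2\le|m(w\zeta|f|^2)|+2EY$. As $\ell^2/|\xi|\le\ell\le1$, it follows that $(\ell Y)^2\le J+E^2+3E\,\ell Y$. Hence $(\ell Y)^2\le CJ$.
\end{proof}

This lemma will show that each dyadic range of frequencies contributes $O(t^{-1/2})$ to $\Psi(t)$. To sum these contributions without a logarithmic loss we need the next lemma. It says that the imaginary potential $i\xi w$ damps at least as much as the killing rate $\xi^2V$, up to a small error.

\begin{lem}\label{dom}
Let $\sigma>0$, let $\xi$ be real with $0<|\xi|\le1$, and let $Q=(\sigma+D+\xi^2V)^{-1}$. For every $g$,
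\[
\big\|(|Rg|-Q|g|)^+\big\|_*\le C|\xi|^{1/2}\,\big\|Q|g|\big\|_* .
\]
\end{lem}

\begin{proof}
Write $f=Rg=Ue^{i\theta}$ with $U\ge0$. Put $W=Q|g|\ge0$, $b=(U-W)^+$ and $M=\|W\|_*$. Note that $0\le b\le U$, and that $m(|g|\varphi)=\langle W,\varphi\rangle_*$ for real $\varphi$. Since $\|U\|_*\le\|f\|_*$, Lemma \ref{coer} gives
\[
\|f\|_*,\ \|U\|_*,\ \|b\|_*\le CM,\qquad m(|g|U)\le CM^2.
\]
For an edge $e=(x,y)$ let
\[
\pi_e=\tfrac12\big(U(x)b(y)+U(y)b(x)\big)=[Ub]-\tfrac12\nabla U\,\nabla b,
\]
and define
\[
Z=m(VUb),\qquad\NN=\sum_e2\omega_e\pi_e(1-\cos\nabla\theta)\ge\sum_e\omega_e\pi_e\sin^2\nabla\theta .
\]

Pair the equation $(\sigma+D-i\xi w)f=g$ with $be^{i\theta}$ and take real parts:
\[
\sigma\,m(Ub)+\DD(U,b)+\NN\le m(|g|b)=\langle W,b\rangle_* .
\]
As $\nabla(U-W)\nabla b\ge(\nabla b)^2$, we obtain
\begin{equation}\label{real}
\|b\|_*^2\le\langle U-W,b\rangle_*\le\xi^2Z-\NN.
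\end{equation}

Next pair the equation with $\zeta be^{i\theta}$ and take imaginary parts:
\[
\xi\,m(w\zeta Ub)=\sum_e\omega_e\sin\nabla\theta\,\Big(\pi_e\nabla\zeta+[\zeta]\big(U(y)b(x)-U(x)b(y)\big)\Big)-\operatorname{Im}\langle g,\zeta be^{i\theta}\rangle_m .
\]
The last term is at most $CM^2$ in absolute value. Let $U_e=\min(U(x),U(y))$. Because $b\le U$,
\[
|U(y)b(x)-U(x)b(y)|\le U_e\,(|\nabla b|+|\nabla U|).
\]
Also $U_e\,|\sin\nabla\theta|\le|\nabla f|$. So the terms containing $[\zeta]$ contribute at most $CM^2$ as well. Hence
\[
\xi^2|m(w\zeta Ub)|\le\frac12\NN+\frac{\xi^2}2\sum_e\omega_e\pi_e(\nabla\zeta)^2+C|\xi|M^2.
\]
By \eqref{V} and $|\nabla\zeta|\le2$, the last sum is at most $Z+2\|U\|_D\|b\|_D\le Z+CM^2$. By \eqref{Vb}, $\xi^2Z\le\xi^2|m(w\zeta Ub)|+C|\xi|M^2$. Altogether $\xi^2Z\le\NN+C|\xi|M^2$, and \eqref{real} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
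We may take $K=1$. Then $m(\kappa|f|)\le\|f\|_*/\ell$, so Lemma \ref{coer} gives
\begin{equation}\label{crude}
\|R(\sigma,\xi)\kappa\|\le\frac C{\ell\sqrt{|\sigma|}}.
\end{equation}

\emph{Step 1. Dyadic pieces are regular in time.} For $j\ge0$ let
\[
k_j(\xi)=\frac1{1+4^j\xi^2}-\frac1{1+4^{j+1}\xi^2},\qquad\Psi_j(t)=\int_\rr k_j(\xi)\,e^{-t(D-i\xi w)}\kappa\,d\xi .
\]
On $\rr\setminus\{0\}$ the $k_j$ are positive and have sum $(1+\xi^2)^{-1}$, so $\Psi=\sum_j\Psi_j$. For $\sigma>0$, the Laplace transform of $\Psi_j$ is
\[
\widehat\Psi_j(\sigma)=\int_\rr k_j(\sqrt\sigma\,z)\,R(\sigma,\sqrt\sigma\,z)\kappa\;\sqrt\sigma\,dz .
\]
The right side is continuous on the sector $\{\sigma\ne0,\ |\arg\sigma|\le2\pi/3\}$ and holomorphic in its interior. On the lines $\sqrt\sigma\,\rr$ we have $|k_j(\xi)|\le4k_j(|\xi|)$. Also $\int_\rr k_j(\xi)\,d\xi/\min(1,|\xi|)\le C$. By \eqref{crude}, $\|\widehat\Psi_j(\sigma)\|\le C|\sigma|^{-1/2}$ on the sector.

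It follows that $\Psi_j(t)=\frac1{2\pi i}\int e^{\sigma t}\widehat\Psi_j(\sigma)\,d\sigma$, where the integral runs upwards along the boundary of the sector. Indeed, both sides are continuous in $t>0$, and they have the same Laplace transform by Cauchy's formula. Differentiating, we get
\begin{equation}\label{reg}
\|\Psi_j'(t)\|\le Ct^{-3/2}.
\end{equation}

\emph{Step 2. Passage to powers of the resolvent.} Fix $t$. Put $N_j=(j+2)^4$ and $\sigma_j=N_j/t$. Let $\tau_j$ be a sum of $N_j$ independent exponential variables of rate $\sigma_j$. By Cauchy--Schwarz,
\[
\ee\big|\tau_j^{-1/2}-t^{-1/2}\big|\le\ee\frac{|\tau_j-t|}{t\sqrt{\tau_j}}\le\frac1{\sqrt{t(N_j-1)}}.
\]
So \eqref{reg} gives $\sum_j\|\Psi_j(t)-\ee\Psi_j(\tau_j)\|\le Ct^{-1/2}$. Since
$\ee\Psi_j(\tau_j)=\int k_j(\xi)(\sigma_jR(\sigma_j,\xi))^{N_j}\kappa\,d\xi$, it remains to prove that
\begin{equation}\label{goal}
\sum_j\int_\rr k_j(\xi)\;m\Big(g\,\big|(\sigma_jR(\sigma_j,\xi))^{N_j}\kappa\big|\Big)\,d\xi\le Ct^{-1/2}
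\end{equation}
for every $g\ge0$ with $\|g\|=1$.

\emph{Step 3. Domination.} Drop the index $j$ and let $f_n=(\sigma R)^n\kappa$. The operator $\sigma R$ is a contraction, so $\|f_n\|\le C\sqrt\sigma/\ell$ for $n\ge1$, by \eqref{crude}. As $\int k_j\le C2^{-j}$, the range $|\xi|>1$ contributes at most $C\sum_j2^{-j}\sqrt{\sigma_j}\le Ct^{-1/2}$ to \eqref{goal}.

Let $0<|\xi|\le1$. We have $\|Q\kappa\|_*\le1/|\xi|$ by the hypothesis on $\kappa$, and $\|Q|f_n|\|_*\le\|f_n\|/\sqrt\sigma\le C/|\xi|$ for $n\ge1$. Lemma \ref{dom} therefore gives, for all $n\ge0$,
\[
|f_{n+1}|\le\sigma Q|f_n|+e_n,\qquad\|e_n\|\le C\sqrt{\sigma/|\xi|}.
\]
The operator $\sigma Q$ is a positivity preserving contraction. Iterating,
\[
m(g|f_N|)\le m\big(g\,(\sigma Q)^N\kappa\big)+CN\sqrt{\sigma/|\xi|}.
\]
Since $\int k_j(\xi)|\xi|^{-1/2}d\xi\le C2^{-j/2}$, the last term contributes at most
\[
Ct^{-1/2}\sum_jN_j^{3/2}2^{-j/2}\le Ct^{-1/2}
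\]
to \eqref{goal}.

\emph{Step 4. Summation of the main terms.} Let $g^*=\sup_{s\ge0}e^{-sD}g$. The maximal inequality for symmetric Markov semigroups \cite[Chapters III and IV]{Ste} states that $\|g^*\|\le C\|g\|$. For $n\ge0$ we have $(\sigma Q)^ng\le(\sigma(\sigma+D)^{-1})^ng\le g^*$. By symmetry of $Q$,
\[
m\big(g(\sigma Q)^N\kappa\big)\le m\big(\kappa(\sigma Q)^ng^*\big),\qquad1\le n\le N.
\]
Average over $n$ and use $(1-1/N)^{N-1}\ge1/e$. With $D_t=D+1/t$,
\[
m\big(g(\sigma Q)^N\kappa\big)\le\frac eN\sum_{n\ge1}\Big(1-\frac1N\Big)^{n-1}m\big(\kappa(\sigma Q)^ng^*\big)=\frac et\,m\big(\kappa\,(D_t+\xi^2V)^{-1}g^*\big).
\]
The right side does not depend on $j$, and $\sum_jk_j\le1$. So the main terms contribute at most
\[
\frac et\,m(\kappa\Theta)\le\frac et\|\Theta\|_{D_t+V},\qquad\text{where }\ \Theta=\int_{-1}^1(D_t+\xi^2V)^{-1}g^*\,d\xi\ge0.
\]
Let $\Sigma=D_t^{-1/2}VD_t^{-1/2}$ and $\chi(s)=\int_{-1}^1(1+\xi^2s)^{-1}d\xi\le\min(2,\pi/\sqrt s)$. By the spectral theorem,
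\[
\|\Theta\|_{D_t+V}=\big\|(1+\Sigma)^{1/2}\chi(\Sigma)D_t^{-1/2}g^*\big\|\le\sqrt{4+\pi^2}\,\sqrt t\,\|g^*\|\le C\sqrt t .
\]
This proves \eqref{goal}.\qed

\section{Optimality and the role of reversibility}

Optimizing in $\lambda$ shows that $W_1I(c)$ holds as soon as every centered $1$-Lipschitz $u$ satisfies
\begin{equation}\label{dual}
\lambda\,\mu(ug^2)\le\EE(g,g)+c^2\lambda^2\mu(g^2),\qquad\lambda\in\rr,\ g\in\mathbb D(\EE).
\end{equation}

\begin{example}[The Brownian tail cannot be lowered]\label{ex1}
Let a sign $\varepsilon\in\{\pm1\}$ be resampled uniformly at rate $\gamma$, and let $\av$ denote the average over $\varepsilon$. Writing $g=g_0+g_1\varepsilon$, we see that
\begin{equation}\label{fast}
\theta\av(\varepsilon g^2)=2\theta g_0g_1\le\gamma\Var(g)+\theta^2\gamma^{-1}\av(g^2),\qquad\theta\in\rr.
\end{equation}
So $W_1I(c)$ holds for the metric $c\sqrt\gamma\,|\varepsilon-\varepsilon'|$. As $\gamma\to\infty$, the additive functional of $u=c\sqrt\gamma\,\varepsilon$ converges in law to $\sqrt2\,cB$. By \eqref{refl}, for each pair $(r,t)$, no bound smaller than $\erfc(r\sqrt t/2c)$ follows from $W_1I(c)$, even for $\beta=\mu$.
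\end{example}

The next two examples use a classical formula \cite{Ped}, obtained by summing over the number of jumps. Let $Y$ be a chain on $\{0,1\}$ with rates $q_{10},q_{01}$, started at $1$, and let $T_t$ be the time spent at $0$ up to $t$. On $\{Y_t=0\}$ and on $\{Y_t=1\}$, the density of $T_t$ at $T\in(0,t)$ is, respectively,
\begin{equation}\label{bessel}
q_{10}\,e^{-q_{10}(t-T)-q_{01}T}I_0(z)\qquad\text{and}\qquad\frac z{2T}\,e^{-q_{10}(t-T)-q_{01}T}I_1(z).
\end{equation}
Here $z=2\sqrt{q_{10}q_{01}T(t-T)}$, and $I_0,I_1$ are the modified Bessel functions.

\begin{example}[The dependence on $\rho$]
Take $q_{10}=q_{01}=\frac12$, $u=1_{\{1\}}$ and $\Phi=\{\pm(u,u)\}$. Then $T_\Phi I$ holds with $\alpha(r)=\frac12-s$ for $r\le\frac12$, where $s=\sqrt{1/4-r^2}$. For $0<r<\frac12$ we have $\rho=r^2/s$, and the ratio $\rho/\alpha(r)=1+1/(2s)$ takes every value in $(2,\infty)$. The second density in \eqref{bessel} and $I_1(z)\sim e^z/\sqrt{2\pi z}$ give, as $t\to\infty$,
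\[
\pp_1\big(L_t(u)\ge\tfrac12+r,\ Y_t=1\big)\sim\frac{1+2r}{4s}\,\frac{e^{-t\alpha(r)}}{\sqrt{2\pi t\rho}}\ge\frac1{4\sqrt{2\pi}}\,\frac{\sqrt{t\rho}}{t\alpha(r)}\,e^{-t\alpha(r)}.
\]
Here $\|h\|_2=\sqrt2$. Thus, for large $t$, \eqref{new2} is attained up to a universal factor for every ratio $\rho/\alpha(r)>2$. We make no claim of optimality as $\rho/\alpha(r)\to1$.
\end{example}

For the last two examples we need an elementary inequality.

\begin{lem}\label{two}
Let $\delta,\eta>0$ and $p=\delta\eta/(1+\eta)$. For $|s|\le1$ and real $\lambda,G_0,G_1$,
\[
2\lambda s\,p\,(G_1^2-G_0^2)\le p(1+\eta)(G_1-G_0)^2+\lambda^2(pG_1^2+\delta G_0^2).
\]
\end{lem}

\begin{proof}
Let $x=\lambda-s$. In the difference of the two sides, the coefficient of $G_1^2$ is $pM$ with $M=\eta+x^2+1-s^2>0$. The determinant of this quadratic form is $p\lambda^2$ times
\[
\delta M+p(1+\eta+2sx-2s^2)\ge\delta\eta+\delta x^2-p(1+2|x|)\ge\delta\eta-p-p^2/\delta\ge0.\qedhere
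\]
\end{proof}

\begin{example}[Brownian motion is not extremal]
We show that the constant in \eqref{brown} must satisfy $C>1.17$. Let $\delta<1$, $\eta$ and $p$ be as in Lemma \ref{two}, and consider the following reversible chain $(Y,\varepsilon)$ on $\{0,1\}\times\{\pm1\}$. The first coordinate has rates $q_{10}=1+\eta$ and $q_{01}=\delta\eta$. The sign is resampled at rate $\gamma/(1-\delta)$ when $Y=0$, and at rate $\gamma^2$ when $Y=1$. The metric is $2(1+p)|y-y'|+\sqrt\gamma\,|\varepsilon-\varepsilon'|$.

A centered $1$-Lipschitz function has the form $2s(1_{y=1}-p1_{y=0})+\theta_y\varepsilon$, with $|s|\le1$ and $|\theta_y|\le\sqrt\gamma$. Apply \eqref{fast} for each $y$, and Lemma \ref{two} with $G_y^2=\av g(y,\cdot)^2$, noting that $(G_1-G_0)^2\le\av(g(1,\cdot)-g(0,\cdot))^2$. This proves \eqref{dual}, hence $W_1I(c)$, with $c^2=1+1/\gamma$.

Let $u$ be the $1$-Lipschitz function with $s=1$ and $\theta_0=\theta_1=\sqrt\gamma$. Take $r=2$ and $\beta=\mu(\,\cdot\,|Y=1)$. Given $Y$, as $\gamma\to\infty$ the process $\int_0^\cdot(u-2)$ converges in law to $\sqrt{2(1-\delta)}\,B_{T_\cdot}-2(1+p)T_\cdot$. So \eqref{brown} and \eqref{refl} imply
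\[
C\erfc(\sqrt t)\ge\sqrt{\frac p{1+p}}\ \ee\,\erfc\Big((1+p)\sqrt{\frac{T_t}{1-\delta}}\Big).
\]
Fix $b>0$, choose $\eta=b/t$ and $\delta=t^{-1/2}$, and let $t\to\infty$. At $T_t=x/\delta$, the first density in \eqref{bessel} is asymptotic to $e^{-t-b+x/\delta}I_0(2\sqrt{bx})$. The error function on the right is asymptotic to $\sqrt{\delta/(\pi x)}\,e^{-x/\delta-x}$. Also $p\sim b\delta/t$ and $\erfc(\sqrt t)\sim e^{-t}/\sqrt{\pi t}$. Fatou's lemma gives
\[
C\ge\sqrt b\,e^{-b}\int_0^\infty e^{-x}I_0(2\sqrt{bx})\frac{dx}{\sqrt x}=\sqrt b\,e^{-b}\sum_{n\ge0}\frac{\Gamma(n+\frac12)\,b^n}{(n!)^2}.
\]
For $b=3/2$, the first six terms already give more than $1.17$.
\end{example}

\begin{example}[Reversibility cannot be dropped]
We show that \eqref{new2} fails for non-reversible processes, even with $\beta=\mu$, $u=v$ and quadratic $\alpha$. Let $t$ be large and $\tau=t^{2/3}$. The state space consists of the circle $\rr/t\mathbb Z$ and three further points $o_+,o_-,o'$. Put $O=\{o_+,o_-\}$, let $J$ be the arc $[0,\tau]$, and let $J'$ be the complementary arc. On the circle the process rotates at unit speed. It also makes the following jumps, each time to a uniformly chosen point of the target set:
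\[
\begin{array}{c|ccccc}
\text{jump}&J\to O&O\to J&O\to O&J'\to o'&o'\to J'\\\hline
\text{rate}&1+1/\tau&\tau^{-2}&\gamma/(1-1/\tau)&1+1/t&1/t
\end{array}
\]
Let $p=1/(\tau^2+\tau)$ and $p'=1/(t+1)$. Let $\mu$ be proportional to the measure which is Lebesgue measure on the circle and has masses $\tau/(2p)$ at $o_\pm$ and $(t-\tau)/p'$ at $o'$. The jump part of the generator is $\mu$-symmetric and the rotation is skew-adjoint. So $\mu$ is invariant and $\EE$ is the form of the jump part. The process is ergodic, and $\mu(O)\to\frac12$ as $t\to\infty$.

Set $u=2$ on the circle, $u(o_\pm)=-2p\pm\sqrt\gamma$ and $u(o')=-2p'$. Then $\mu(u)=0$. Use \eqref{fast} on $O$, and apply Lemma \ref{two} to the quadratic means of $g$, with $(\delta,\eta)=(1/\tau,1/\tau)$ on $J\cup O$ and $(\delta,\eta)=(1,1/t)$ on $J'\cup\{o'\}$. This gives \eqref{dual} for $u$ with $c=1$. So $T_\Phi I$ holds with $\Phi=\{\pm(u,u)\}$ and $\alpha(r)=r^2/4$.

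For $t_1,t_2\in[\tau/8,\tau/4]$, consider the paths which stay in $O$ until time $t_1$, then jump into $[\tau/2,\tau]$ and remain on the circle until time $t-t_2$. At that time they are again in $J$. We require that they then jump to $O$ and stay there until time $t$. Under $\pp_\mu$ these paths have density at least $C^{-1}\tau^{-2}e^{-(t-t_1-t_2)}$ in $(t_1,t_2)$. Given such a path, as $\gamma\to\infty$ the probability that $L_t(u)\ge2$ tends to
\[
\frac12\erfc\Big((1+p)\sqrt{\frac{t_1+t_2}{1-1/\tau}}\Big)\ge C^{-1}\tau^{-1/2}e^{-(t_1+t_2)}.
\]
Integrating in $(t_1,t_2)$, we find that for large $\gamma$
\[
\pp_\mu\big(L_t(u)\ge2\big)\ge C^{-1}t^{-1/3}e^{-t},
\]
whereas \eqref{new2} would give the upper bound $Ct^{-1/2}e^{-t}$.
\end{example}

\end{document}
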